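\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[top=2.5cm, bottom=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\vspace{-\baselineskip}\sffamily\bfseries A short construction of multiquadratic fields with maximal $2$-torsion in the class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koymans and Pagano bounded the $2$-torsion of the narrow class group of $\Q(\sqrt{a_1}, \dots, \sqrt{a_n})$ in terms of $n$ and the number of ramified primes. They also showed that the bound is attained with prescribed numbers of prime factors of the $a_i$, subject to a parity condition when $n > 3$. We give a short proof of this theorem that needs no parity condition. The same proof applies to ray class groups.
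\end{abstract}

\section{Introduction}
Genus theory is one of the few sources of exact information on class groups. Write $\Cl^+(K)$ for the narrow class group of a number field $K$ and $\omega(a)$ for the number of distinct primes dividing $a$. By a theorem of Gauss \cite{Gauss}, a quadratic field $K$ of discriminant $\Delta$ satisfies
$$
\dim_{\FF_2} \Cl^+(K)[2] = \omega(\Delta) - 1.
$$
For multiquadratic fields this becomes an inequality, due to Koymans and Pagano \cite[Theorem 1.1]{KP1}. In their terminology, $(a_1, \dots, a_n) \in \Z_{\geq 2}^n$ is \emph{acceptable} if $a_1 \cdots a_n$ is a product of distinct primes that are $1$ modulo $4$.

\begin{theorem}[Koymans--Pagano]
\label{tBound}
Every acceptable vector $(a_1, \dots, a_n)$ satisfies
$$
\dim_{\FF_2} \Cl^+(\Q(\sqrt{a_1}, \dots, \sqrt{a_n}))[2] \leq \omega(a_1 \cdots a_n) \cdot 2^{n - 1} - 2^n + 1.
$$
\end{theorem}

The vector is called \emph{maximal} when equality holds. By \cite[Theorem 1.2]{KP1}, this forces the primes dividing each $a_j$ to split completely in a class field that depends on all the other entries. It therefore looks difficult to choose the entries one at a time, since each new prime imposes conditions on the old ones.

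In \cite[Theorem 1.3]{KP2} Koymans and Pagano constructed infinitely many maximal vectors with prescribed values $\omega(a_i) = k_i$, for $n = 3$, and for $n > 3$ when $k_2, \dots, k_n$ are even. Their proof combines the theory of expansion maps of \cite{KP1}, R\'edei reciprocity and Smith's additive systems \cite{Smith}. They speculated that the parity condition is unnecessary. Later Liu \cite[Corollary 5.3 and Section 7]{Liu} extended the upper bound and recovered the splitting criterion from presentations of Galois groups.

We show that the entries can be chosen one at a time after all. This gives their theorem without the parity condition, and in particular allows all the $a_i$ to be prime.

\begin{theorem}
\label{tSharp}
Let $n$ and $k_1, \dots, k_n$ be arbitrary positive integers. Infinitely many acceptable vectors $(a_1, \dots, a_n)$ satisfy $\omega(a_i) = k_i$ for all $i$ and
$$
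\dim_{\FF_2} \Cl^+(\Q(\sqrt{a_1}, \dots, \sqrt{a_n}))[2] = \omega(a_1 \cdots a_n) \cdot 2^{n - 1} - 2^n + 1.
$$
\end{theorem}

The idea is as follows. In passing from $K$ to $K(\sqrt{a})$, the main task is to show that each $\alpha \in K^*$ defining an unramified quadratic extension of $K$ is, up to squares, the norm of an element defining an unramified quadratic extension of $K(\sqrt{a})$. The symmetry of the conic $x^2 = \alpha y^2 + a z^2$ turns this into the task of writing $a$ as the norm of a suitable element of $K(\sqrt{\alpha})$. Now the finitely many fields $K(\sqrt{\alpha})$ do not depend on $a$. It is then enough to build $a$ from primes that split completely in one fixed number field.

Next we consider the ray class group $\Cl(K, c)$ of modulus $c\OO_K$, with no condition at the real places. The following result is \cite[Theorem 1.4]{KP2} when all the $k_i$ are even. The case $c = 1$ concerns the ordinary class group $\Cl(K)$.

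\begin{theorem}
\label{tSharp2}
Let $n$ and $k_1, \dots, k_n$ be arbitrary positive integers, and let $c \geq 1$ be a product of distinct primes that are $1$ modulo $4$. Infinitely many acceptable vectors $(a_1, \dots, a_n)$ satisfy $\omega(a_i) = k_i$ for all $i$ and
$$
\dim_{\FF_2} \Cl(\Q(\sqrt{a_1}, \dots, \sqrt{a_n}), c)[2] = \omega(a_1 \cdots a_n) \cdot 2^{n - 1} - 2^n + 1 + 2^n \cdot \omega(c).
$$
\end{theorem}

As in \cite[Corollary 1.5]{KP2}, there is a consequence for units.

\begin{corollary}
\label{cUnits}
Let $K = \Q(\sqrt{a_1}, \dots, \sqrt{a_n})$ be any of the fields in Theorem \ref{tSharp2}. Then every prime dividing $c$ splits completely in $K$, and every unit of $\OO_K$ is a square modulo $c$.
\end{corollary}

The proofs use no result from \cite{KP1, KP2, Liu, Smith}, and Theorem \ref{tBound} is reproved on the way. Apart from basic algebraic number theory we need two textbook facts \cite[Chapter VI, \S\S 6--7 and Chapter VII, \S 13]{Neukirch}.
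\begin{itemize}
\item[(A)] For every modulus $\mathfrak{m}$ of a number field $F$ there is a largest abelian extension of $F$ of conductor dividing $\mathfrak{m}$, the ray class field. Its Galois group is the ray class group modulo $\mathfrak{m}$, which is finite. A prime of $F$ not dividing $\mathfrak{m}$ splits completely in it if and only if its ray class is trivial.
\item[(B)] Infinitely many rational primes split completely in any given number field.
\end{itemize}

\section*{Acknowledgments}
The questions treated here, and the deduction of Corollary \ref{cUnits} from Theorem \ref{tSharp2}, are due to Koymans and Pagano. They also choose completely split primes successively in their treatment of $n = 3$ \cite[Section 3.2]{KP2}. Bounding class group ranks one cyclic step at a time goes back to Cornell and Rosen; see Kl\"uners and Wang \cite[Section 2]{KW}. The identity (\ref{eDihedral}) belongs to the classical construction of dihedral fields going back to R\'edei and Reichardt; see Stevenhagen \cite[Corollary 5.2]{Stevenhagen}. Our use of the conjugates of one prime above a completely split prime is close to the way Kisilevsky and Sonn \cite[Theorem 1]{KS} realize wreath products with few ramified primes.

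\section{The norm sequence}
\label{sNorm}
In this section we add ramification conditions to the classical exact sequence of square classes of a quadratic extension \cite[Chapter VII, \S 3]{Lam}. Throughout, $S$ is a finite set of places of $\Q$ with $2 \notin S$. An extension of number fields is \emph{unramified outside $S$} if it is unramified at every place, finite or infinite, that does not lie above $S$. We often use that $K(\sqrt{x})/K$ is unramified at an odd prime $\mathfrak{p}$ exactly when $v_{\mathfrak{p}}(x)$ is even.

\begin{definition}
For a number field $K$ we define the $\FF_2$-vector space
$$
V_S(K) := \{x \in K^*/K^{*2} : K(\sqrt{x})/K \text{ is unramified outside } S\},
$$
and we write $r_S(K)$ for its dimension.
\end{definition}

We use the same letter for an element and its square class. An odd prime divides the conductor of a quadratic extension at most once. So by (A) and Kummer theory, $V_S(K)$ is the group of characters of order at most $2$ of a ray class group. In particular it is finite, and
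\begin{equation}
\label{eCFT}
r_{\{\infty\}}(K) = \dim_{\FF_2} \Cl^+(K)[2], \qquad r_{\{p \, : \, p \mid c\}}(K) = \dim_{\FF_2} \Cl(K, c)[2] \quad \text{for odd } c.
\end{equation}

\begin{proposition}
\label{pNorm}
Let $K$ be a number field. Let $a > 1$ be a product of distinct primes that are $1$ modulo $4$, lie outside $S$ and are unramified in $K$. Put $L := K(\sqrt{a})$ and $S' := S \cup \{p : p \mid a\}$, and let $T$ be the set of primes of $K$ dividing $a$. There are exact sequences
\begin{gather}
1 \longrightarrow V_S(K) \longrightarrow V_{S'}(K) \overset{v}{\longrightarrow} \FF_2^T, \label{eVal} \\
1 \longrightarrow \{1, a\} \longrightarrow V_{S'}(K) \longrightarrow V_S(L) \overset{N}{\longrightarrow} V_S(K), \label{eNorm}
\end{gather}
where $v(x) := (v_{\mathfrak{p}}(x) \bmod 2)_{\mathfrak{p} \in T}$ and $N := N_{L/K}$. Consequently
$$
r_S(L) \leq 2 r_S(K) + |T| - 1,
$$
with equality if and only if $v$ and $N$ are both surjective.
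\end{proposition}

\begin{proof}
The sequence (\ref{eVal}) is exact because the primes in $T$ are odd. Since $\Q(\sqrt{a})$ is real of discriminant $a$, and $v_{\mathfrak{p}}(a) = 1$ for $\mathfrak{p} \in T$, the extension $L/K$ is quadratic and ramified exactly at $T$. We claim that for $x \in K^*$
\begin{equation}
\label{eDescent}
x \in V_S(L) \iff x \in V_{S'}(K).
\end{equation}
Above $T$ the element $x$ has even valuation in $L$, so neither side imposes a condition there. At a place not above $S'$ the extension $L/K$ is unramified, so both sides impose the same condition. This proves the claim.

Let $\gamma \in V_S(L)$, and denote conjugation over $K$ by a bar. Then $\bar{\gamma} \in V_S(L)$, so $N\gamma = \gamma \bar{\gamma}$ lies in $V_{S'}(K)$ by (\ref{eDescent}). If $\mathfrak{P}$ is the prime of $L$ above $\mathfrak{p} \in T$, then $v_{\mathfrak{p}}(N\gamma) = v_{\mathfrak{P}}(\gamma)$ is even. Hence $N\gamma \in V_S(K)$, and all maps in (\ref{eNorm}) are defined.

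The only square classes of $K$ that become trivial in $L$ are $1$ and $a$, and elements of $K^*$ have square norm. Conversely, suppose that $\gamma \in V_S(L)$ has $N\gamma = z^2$ with $z \in K^*$. Hilbert's Theorem 90 gives $\delta \in L^*$ with
$$
\gamma = z \delta / \bar{\delta} = (z / N\delta) \cdot \delta^2,
$$
and $z / N\delta \in V_{S'}(K)$ by (\ref{eDescent}). So (\ref{eNorm}) is exact. The two sequences give
$$
r_S(L) = r_S(K) + \dim_{\FF_2} \operatorname{im}(v) - 1 + \dim_{\FF_2} \operatorname{im}(N),
$$
and the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{tSharp}}
In Subsection \ref{ssPrep} we find integers $a$ for which both maps of Proposition \ref{pNorm} are surjective. In Subsection \ref{ssProof} we apply this $n$ times.

\subsection{Preparations}
\label{ssPrep}
We call an element of a number field $F$ \emph{primary} if it lies in $1 + 4\OO_F$ and is positive at every real place of $F$. Products of primary elements are primary, and so are their images under automorphisms of $F$.

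\begin{lemma}
\label{lPrimary}
Let $\beta \in F$ be primary. \\
$(a)$ The norm of $\beta$ to any subfield of $F$ is primary. \\
$(b)$ Every place that ramifies in $F(\sqrt{\beta})/F$ is a finite prime dividing $\beta$.
\end{lemma}

\begin{proof}
The norm is a product of algebraic integers that are $1$ modulo $4$. Its value at a real place is a product of positive numbers and pairs of non-zero complex conjugates. This gives $(a)$. For $(b)$, the real places split since $\beta$ is positive there, and $(1 + \sqrt{\beta})/2$ is a root of the polynomial $X^2 - X + (1 - \beta)/4 \in \OO_F[X]$, whose discriminant is $\beta$.
\end{proof}

The following proposition is the main step.

\begin{proposition}
\label{pStep}
For every number field $K$ there is an infinite set $P_S(K)$ of primes that are $1$ modulo $4$, lie outside $S$ and are unramified in $K$, such that
$$
r_S(K(\sqrt{a})) = 2 r_S(K) + \omega(a) \cdot [K : \Q] - 1
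$$
whenever $a > 1$ is a product of distinct primes from $P_S(K)$.
\end{proposition}

\begin{proof}
Fix a finite Galois extension $H/\Q$ that contains $K(\sqrt{\alpha})$ for every $\alpha$ in the finite group $V_S(K)$. Let $R$ be the ray class field of $H$ whose modulus is $4$ times the product of the real places. We take for $P_S(K)$ the set of odd primes outside $S$ that split completely in $R$. It is infinite by (B).

Let $p \in P_S(K)$. Every prime of $H$ above $p$ has degree one, and by (A) it has a primary generator $\pi$. By Lemma \ref{lPrimary}$(a)$ the integer $N_{H/\Q}(\pi) = \pm p$ is primary, so
\begin{equation}
\label{ePi}
N_{H/\Q}(\pi) = p \equiv 1 \bmod 4.
\end{equation}
Now take $a$ as in the statement and keep the notation of Proposition \ref{pNorm}. The primes dividing $a$ split completely in $K$, so $|T| = \omega(a) \cdot [K : \Q]$. It remains to show that $v$ and $N$ are surjective.

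\medskip
\noindent \emph{The map $v$ is surjective.} Given $\mathfrak{p} \in T$, let $\pi$ be a primary generator of a prime of $H$ above $\mathfrak{p}$. Then $N_{H/K}(\pi)$ is a primary generator of $\mathfrak{p}$. It lies in $V_{S'}(K)$ by Lemma \ref{lPrimary}$(b)$, and $v$ sends it to the basis vector indexed by $\mathfrak{p}$.

\medskip
\noindent \emph{The map $N$ is surjective.} Multiplying (\ref{ePi}) over the primes dividing $a$, we find a primary $\theta \in H$ with $N_{H/\Q}(\theta) = a$. Put $\eta := \prod_g g(\theta)$, where $g$ runs through representatives of the cosets $\Gal(H/K) g$ in $\Gal(H/\Q)$. Then $\eta$ is primary and
$$
N_{H/K}(\eta) = N_{H/\Q}(\theta) = a.
$$
Let $\alpha \in K^*$ represent a non-trivial class of $V_S(K)$, and put $F := K(\sqrt{\alpha}) \subseteq H$. The element $\beta := N_{H/F}(\eta)$ is primary and has $N_{F/K}(\beta) = a$. Thus
$$
\beta = x + y\sqrt{\alpha}, \qquad x^2 - \alpha y^2 = a
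$$
with $x, y \in K$, and $y \neq 0$ because $a$ is not a square in $K$. Define
$$
\gamma := 2(x + \sqrt{a}) \in L^*.
$$
Its norm $N\gamma = 4(x^2 - a) = (2y)^2 \alpha$ lies in the class of $\alpha$. So we only have to check that $\gamma \in V_S(L)$.

Put $E := F(\sqrt{a}) = L(\sqrt{\alpha})$. From $\beta^2 - 2x\beta + a = 0$ we get
\begin{equation}
\label{eDihedral}
\beta \gamma = (\beta + \sqrt{a})^2,
\end{equation}
so $E(\sqrt{\gamma}) = E(\sqrt{\beta})$. As $\beta$ is primary and divides $a$, Lemma \ref{lPrimary}$(b)$ gives $\beta \in V_{S'}(F)$. The primes dividing $a$ are unramified in $F$, so (\ref{eDescent}) applies with $F$ in place of $K$ and gives $\beta \in V_S(E)$. Hence $E(\sqrt{\gamma})/E$ is unramified outside $S$. The same holds for $E/L$, because $\alpha \in V_S(K)$. Therefore $E(\sqrt{\gamma})/L$ is unramified outside $S$, and so is its subextension $L(\sqrt{\gamma})/L$.
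\end{proof}

\subsection{Proof of Theorem \ref{tSharp}}
\label{ssProof}
We keep $S$ arbitrary until the last line, so that the argument also serves in Section \ref{sRay}.

\begin{proof}[Proof of Theorem \ref{tSharp}]
Start with $K_0 := \Q$. For $i = 1, \dots, n$ in turn, let $a_i$ be any product of $k_i$ distinct primes from $P_S(K_{i - 1})$, and put $K_i := K_{i - 1}(\sqrt{a_i})$. There are infinitely many choices at each step. The primes dividing $a_1 \cdots a_{i - 1}$ ramify in $K_{i - 1}$, while those dividing $a_i$ do not. So $(a_1, \dots, a_n)$ is acceptable and $[K_i : \Q] = 2^i$. Proposition \ref{pStep} now reads
\begin{equation}
\label{eRec}
\frac{r_S(K_i) - 1}{2^i} = \frac{r_S(K_{i - 1}) - 1}{2^{i - 1}} + \frac{k_i}{2}.
\end{equation}
Summing over $i$, we obtain
\begin{equation}
\label{eFinal}
r_S(K_n) = (k_1 + \dots + k_n) \cdot 2^{n - 1} - 2^n + 1 + 2^n \cdot r_S(\Q).
\end{equation}
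For $S = \{\infty\}$ we have $r_S(\Q) = 0$, and the theorem follows from (\ref{eCFT}).
\end{proof}

\begin{remark}
Let $(a_1, \dots, a_n)$ be any acceptable vector, with $k_i := \omega(a_i)$. Proposition \ref{pNorm} applies to each step $K_i/K_{i - 1}$, with $|T| \leq k_i \cdot 2^{i - 1}$. So (\ref{eRec}) and (\ref{eFinal}) hold with $\leq$ in place of $=$. For $S = \{\infty\}$ this proves Theorem \ref{tBound}.
\end{remark}

\section{Proof of Theorem \ref{tSharp2} and Corollary \ref{cUnits}}
\label{sRay}
For ray class groups only the choice of $S$ changes.

\begin{proof}[Proof of Theorem \ref{tSharp2}]
Run the construction of Subsection \ref{ssProof} with $S$ the set of primes dividing $c$. These primes are $1$ modulo $4$, so $V_S(\Q)$ consists of the classes of the positive divisors of $c$. Hence $r_S(\Q) = \omega(c)$, and the theorem follows from (\ref{eFinal}) and (\ref{eCFT}).
\end{proof}

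\begin{proof}[Proof of Corollary \ref{cUnits}]
Put $U := (\OO_K/c)^*$, and let $A$ be the quotient of $U$ by the image of $\OO_K^*$. Then $A$ is the kernel of the natural map $\Cl(K, c) \to \Cl(K)$. Since $\Cl(K)$ is a quotient of $\Cl^+(K)$, Theorems \ref{tBound} and \ref{tSharp2} give
$$
\dim_{\FF_2} A/A^2 = \dim_{\FF_2} A[2] \geq \dim_{\FF_2} \Cl(K, c)[2] - \dim_{\FF_2} \Cl(K)[2] \geq 2^n \cdot \omega(c).
$$
On the other hand, $A/A^2$ is a quotient of $U/U^2$. As $c$ is odd, the dimension of $U/U^2$ is the number of primes of $K$ dividing $c$, which is at most $2^n \cdot \omega(c)$. So there are exactly $2^n \cdot \omega(c)$ such primes, which means that every prime dividing $c$ splits completely. Moreover $U/U^2 \to A/A^2$ is an isomorphism, so the image of $\OO_K^*$ lies in $U^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Gauss}
C.~F. Gauss, \emph{Disquisitiones Arithmeticae}, Leipzig, 1801.

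\bibitem{KS}
H. Kisilevsky and J. Sonn, On the minimal ramification problem for $\ell$-groups, \emph{Compos. Math.} 146 (2010), 599--606; arXiv:0811.2978.

\bibitem{KW}
J. Kl\"uners and J. Wang, $\ell$-torsion bounds for the class group of number fields with an $\ell$-group as Galois group, arXiv:2003.12161.

\bibitem{KP1}
P. Koymans and C. Pagano, Higher genus theory, arXiv:1909.13871.

\bibitem{KP2}
P. Koymans and C. Pagano, A sharp upper bound for the $2$-torsion of class groups of multiquadratic fields, arXiv:2009.08399.

\bibitem{Lam}
T.~Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Graduate Studies in Mathematics 67, American Mathematical Society, 2005.

\bibitem{Liu}
Y. Liu, On the $p$-rank of class groups of $p$-extensions, arXiv:2212.09888.

\bibitem{Neukirch}
J. Neukirch, \emph{Algebraic Number Theory}, Grundlehren der mathematischen Wissenschaften 322, Springer, 1999.

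\bibitem{Smith}
A. Smith, $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture, arXiv:1702.02325.

\bibitem{Stevenhagen}
P. Stevenhagen, Redei reciprocity, governing fields, and negative Pell, arXiv:1806.06250.
\end{thebibliography}

\end{document}
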